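\documentclass[12pt]{amsart}
\usepackage{amssymb,amsbsy,euscript,fullpage,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\me}{\mathfrak m}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\tri}{\mathfrak{sl}_2}
\newcommand{\N}{\mathfrak N}
\newcommand{\co}{\mathcal O}
\newcommand{\bco}{\overline{\mathcal O}}
\newcommand{\omin}{\mathcal O_{\sf min}}
\newcommand{\bomin}{\overline{\mathcal O_{\sf min}}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bvp}{\boldsymbol\varphi}
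\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bbk}{\Bbbk}
\newcommand{\eus}{\EuScript}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hot}{\mathsf{ht}}
\newcommand{\ov}{\overline}
\newcommand{\GR}[2]{\mathsf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Projections of adjoint orbits and a quadratic criterion for shared orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a reductive subgroup of a semisimple group $G$, $\g=\h\oplus\me$ the orthogonal decomposition, and $\bvp,\bpsi$ the two projections. We prove that $H$ has a dense orbit in an adjoint orbit $\co$ if and only if the asymptotic cone of $\co$ meets $\me$ only at $0$. For nilpotent orbits, this answers a question of Panyushev. Much less than a dense orbit is needed: if $\g$ is simple and $\h\ne0$, it suffices that the single quadratic form $(\bvp(x)|\bvp(x))$ be constant on $\co$, with exactly one family of exceptions. We extend the classification of such pairs $(H,\co)$ to all adjoint orbits, determine the $G$-orbits meeting the plane $\langle\bvp(x),\bpsi(x)\rangle$, and give uniform proofs of three properties previously obtained by inspection. Finally, we show that a simple highest weight or Harish-Chandra module has finite length over $\h$ if and only if $H$ has a dense orbit in the nilpotent orbit attached to its annihilator.
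\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Under a proper reductive subgroup $H$, a nilpotent orbit of a simple group $G$ almost always breaks up into infinitely many pieces. The rare exceptions give rise to the {\it shared orbits\/} of R.\,Brylinski and B.\,Kostant \cite{bk92,bk94}. All of them are now known. The list in \cite{bk94} has been corrected, and extended to non-minimal orbits, by Fu, Juteau, Levy and Sommers \cite{fjls} and by Panyushev \cite{p24}. In this article we show that the phenomenon is governed by one quadratic equation, for nilpotent and non-nilpotent orbits alike. We also settle the problems left open in \cite{p24} and give an application to restrictions of infinite-dimensional modules.

\subsection{}
Let $G$ be a connected semisimple group and $H$ a connected reductive subgroup. Let $\me$ be the orthogonal complement of $\h=\Lie H$ in $\g=\Lie G$ for the Killing form $(\,|\,)$. Write $\bvp:\g\to\h$ and $\bpsi:\g\to\me$ for the projections, and set
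\[
   q(x)=(\bvp(x)|\bvp(x)).
\]
Let $\co\subset\g$ be any $G$-orbit. We always assume that $\co$ has nonzero projection to each simple ideal of $\g$, since the other ideals may be discarded. Let $\cK(\co)$ be the asymptotic cone of $\co$; it equals $\bco$ if $\co$ is nilpotent. Consider the following properties of $(H,\co)$:
\begin{itemize}
\item[$(\eus P_1)$] \ $\cK(\co)\cap\me=\{0\}$;
\item[$(\eus P_2)$] \ $H$ has a dense orbit in $\co$;
\item[$(\eus P_3)$] \ the morphism $\bvp:\bco\to\h$ is finite;
\item[$(\eus P_4)$] \ $H$ has finitely many orbits in $\bco$;
\item[$(\eus Q)$] \ $q$ is constant on $\co$.
\end{itemize}
For simple $\g$ and nilpotent $\co$, Panyushev proves that $(\eus P_1)\Rightarrow(\eus P_2)$. He obtains the converse for the minimal orbit $\omin$ and leaves the general case open \cite[Theorem 3.11 and the subsequent remark]{p24}.

In Section~\ref{sect:main} we prove that {\bf properties $(\eus P_1)$--$(\eus P_4)$ are equivalent for every orbit}, and that they hold if and only if $(\eus Q)$ holds and $\g^H=0$ (Theorem~\ref{thm:main}). Such pairs $(H,\co)$ are called {\it good}. For simple $\g$ and $H\neq\{1\}$, {\bf property $(\eus Q)$ alone suffices}, with exactly one family of exceptions: $\co=\omin\subset\spl(V)$, and $H$ is a product of symplectic groups fixing a nonzero vector of $V$ (Theorem~\ref{thm:Q}). In Section~\ref{sect:class}, the classification of good pairs is extended to all orbits in all semisimple Lie algebras.

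Section~\ref{sect:planes} answers the questions of \cite[\S\S\,6.1--6.3]{p24}. For a good pair $(H,\omin)$ and {\bf every} $x\in\omin\setminus\h$, we prove without classification that $\bvp(x)$ and $\bpsi(x)$ are $G$-conjugate, and we describe the orbits meeting the plane they span (Theorem~\ref{thm:plane}). The planes related to non-minimal orbits are treated too. We also explain why heights are preserved and why good nilpotent orbits have height $2$.

In the introduction to \cite{bk92}, Brylinski and Kostant predict that their classification should account for all unipotent representations that decompose finitely under a semisimple subgroup. Section~\ref{sect:modules} proves an algebraic form of this prediction. If a simple infinite-dimensional module over a simple $\g$ has finite length over $\h$, then the corresponding pair $(H,\co)$ is good. The converse holds for highest weight modules and Harish-Chandra modules.

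\subsection{}
We use the classification of good {\it nilpotent\/} orbits from \cite{p24} (see Theorem~\ref{thm:known}) and do not reprove it. It is not needed for Theorems~\ref{thm:main}, \ref{thm:Q}, \ref{thm:plane} and~\ref{thm:modules}. The good {\it semisimple\/} orbits correspond to Onishchik's decompositions \cite{on62,on69}, as noted in \cite[Section 3]{p24}.

For nilpotent $\co$, the bare implication $(\eus P_2)\Rightarrow(\eus P_1)$ can also be extracted from the finiteness properties of orbit covers in \cite{bk94}, see Remark~\ref{rmk:main}. That argument starts from a dense orbit, whereas ours produces one. Our method is to examine highest weight vectors in the zero fibre of $\bvp$. It is close in spirit to Knop's treatment of symplectic representations \cite{kn07}, and our exceptional family occurs among his terminal representations. The use of projected associated varieties in branching problems goes back to Kobayashi \cite{ko98}. Kitagawa \cite{ki24} relates the action of the centre of $\cU(\h)$ on a $\g$-module to the geometry of the attached nilpotent orbit.

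\section{Preliminaries}

\noindent
The ground field $\bbk$ is algebraically closed of characteristic zero. We write $T\subset B$ for a maximal torus and a Borel subgroup of $G$, and $T_H\subset B_H$ for those of $H$. The nilpotent cone of $\g$ is $\N$. If $\g$ is simple, then $\theta$ is the highest root, and the form is rescaled so that $(\theta|\theta)=2$. Nilpotent orbits of classical algebras are labelled by partitions.

\subsection{Nilpotent orbits}\label{subs:nilp}
The following facts are standard, see \cite{CM,Dy52}. An $\tri$-triple $\{e,h,f\}$ defines the grading $\g=\bigoplus\g(i)$ by the eigenvalues of the {\it characteristic\/} $h$. Let $G(0)$ be the connected subgroup with Lie algebra $\g(0)$. Then $G(0){\cdot}f$ is dense in $\g(-2)$, the map $\ad f$ is injective on $\g(i)$ for $i>0$, and $\bigoplus_{i\le-2}\g(i)\subset\ov{G{\cdot}e}$. If $h$ is dominant, its values on the simple roots lie in $\{0,1,2\}$. The {\it height\/} $\hot(e)$ is the largest $i$ with $\g(i)\ne0$, or equivalently with $(\ad e)^i\ne0$. {\it Morozov's lemma\/} says that if $z\ne0$, $h'\in[z,\g]$ and $[h',z]=2z$, then $h'$ is a characteristic of $z$.

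Let $\g$ be simple. The {\it Dynkin index\/} of $e$ is the positive integer
\[
  \iota(e)=\tfrac12(h|h)=(e|f).
\]
It equals $1$ exactly when $e\in\omin$. The orbit $\omin$ contains the long root vectors, and
\begin{equation}\label{eq:extremal}
   (\ad x)^2z=-2(x|z)\,x\qquad (x\in\omin,\ z\in\g).
\end{equation}

\subsection{The asymptotic cone}
By definition, $\cK(\co)$ is the zero set of the highest homogeneous components of the polynomials vanishing on $\co$. It is a closed $G$-stable cone in $\N$ of dimension $\dim\co$, cf.~\cite[\S\,3]{bokr}. It is immediate that $\cK(\co)$ contains the leading coefficient of any non-constant polynomial curve in $\co$.

\begin{lm}\label{lm:cone}
{\sf (i)} The differences $x-x'$ with $x,x'\in\co$ span $\g$.

{\sf (ii)} $\cK(\co)$ contains the minimal orbit of each simple ideal of $\g$.

{\sf (iii)} Let $x=s+n\in\co$ be the Jordan decomposition and $\ut$ the nilradical of a parabolic subalgebra with Levi subalgebra $\g^s$. Then $\ut\subset\cK(\co)$.
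\end{lm}
\begin{proof}
{\sf (i)} The span is an ideal with nonzero projection to each simple ideal.

{\sf (ii)} The minimal orbit of a simple ideal spans that ideal. Hence, given $x\in\co$, it contains an element $e$ with $(e|x)\neq0$. By \eqref{eq:extremal}, the leading coefficient of the curve $\exp(t\ad e)x$ is a nonzero multiple of $e$.

{\sf (iii)} Since $[x,\ut]=\ut$, the orbit of the unipotent group $\exp\ut$ through $x$ is open in $x+\ut$. It is also closed, so $x+\ut\subset\co$.
\end{proof}

\subsection{The known classification}

\begin{thm}[{\cite[Tables 1 and 2]{p24}; cf.~\cite[Prop.~2.12]{fjls}}]\label{thm:known}
Let $\g$ be simple and $\h\ne\g$. Up to automorphisms of $\g$, the pairs $(\g,\h)$ with $\bomin\cap\me=\{0\}$ are those in Table~\ref{table}. The non-minimal nilpotent orbits $\co\neq\{0\}$ with $\bco\cap\me=\{0\}$ are:

{\sf (i)} $\co(2^{2k},1^{N-4k})$ with $k\ge2$, for $(\so_N,\so_{N-1})$;

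{\sf (ii)} $\co(3,1^4)$, for $(\so_7,\GR G2)$.

\noindent
Let $\tilde\co=G{\cdot}\bvp(x)$ for $x$ in the dense $H$-orbit. For $\omin$, this orbit is given in the table. It equals $\co(3,2^{2k-2},1^{N-4k+1})$ in case {\sf (i)} and $\co(3^2,1)$ in case {\sf (ii)}. In case {\sf (ii)}, $\bvp(x)$ is subregular in $\GR G2$.
\end{thm}

\begin{table}[ht]
\caption{Good pairs for $\omin$. The last two columns are obtained in Section~\ref{subs:min}.}\label{table}
\begin{tabular}{c|c|c||c|c}
No. & $\g,\ \h$ & $\tilde\co$ & $d$ & $G{\cdot}y$\\ \hline\hline
1 & $\GR F4,\ \GR B4$ & \rule{0pt}{2.6ex}$\tilde{\mathsf A}_1$ & 2 & $\omin$\\
2 & $\GR E6,\ \GR F4$ & $2\mathsf A_1$ & 2 & $\omin$\\
3 & $\GR Bn,\ \GR Dn$ & $(3,1^{2n-2})$ & 2 & $\omin$\\
4 & $\GR D{n+1},\ \GR Bn$ & $(3,1^{2n-1})$ & 2 & $\omin$\\
5 & $\GR A{2n-1},\ \GR Cn$ & $(2^2,1^{2n-4})$ & 2 & $\omin$\\ \hline
6 & $\GR B3,\ \GR G2$ & \rule{0pt}{2.6ex}$(3,2^2)$ & 3 & $(3,1^4)$\\
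7 & $\GR B4,\ \mathfrak{spin}_7\subset\so_8$ & $(3,2^2,1^2)$ & 3 & $(2^4,1)$\\
8 & $\GR F4,\ \GR D4$ & $\mathsf A_1+\tilde{\mathsf A}_1$ & 3 & $\tilde{\mathsf A}_1$\\
9 & $\GR G2,\ \GR A2$ & $\mathsf G_2(a_1)$ & 4 & $\tilde{\mathsf A}_1$\\
10 & $\GR D4,\ \GR G2$ & $(3^2,1^2)$ & 4 & $(3,2^2,1)$\\
11 & $\GR Cn,\ \bigoplus_{i=1}^k\GR C{n_i}$ \ ($\sum n_i=n$) & $(2^k,1^{2n-2k})$ & $k$ & $(2^{k-1},1^{2n-2k+2})$\\ \hline
\end{tabular}
\end{table}

\section{Properties $(\eus P_1)$--$(\eus P_4)$ and the quadratic form $q$}\label{sect:main}

\noindent
The derivative of $q$ at $x$ in the direction $[\xi,x]$ is $2(\xi\,|\,[\bpsi(x),\bvp(x)])$. Therefore
\begin{equation}\label{eq:comm}
 (\eus Q)\quad\Longleftrightarrow\quad [\bvp(x),\bpsi(x)]=0\ \text{ for all } x\in\co .
\end{equation}
Since $q$ is homogeneous, $(\eus Q)$ also implies that $q$ vanishes on $\cK(\co)$.

\subsection{The equivalence}
Everything rests on the following observation.

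\begin{lm}\label{lm:key}
If $(\eus Q)$ holds, then every $T_H$-eigenvector in $\cK(\co)\cap\me$ has weight zero.
\end{lm}
\begin{proof}
Assume that $0\ne x\in\cK(\co)\cap\me$ has weight $\mu\ne0$. Choose $y\in\g$ of weight $-\mu$ with $(x|y)=1$. Then $y$ is nilpotent, and the curve $x(t)=\exp(t\ad y)x$ lies in $\cK(\co)$. As $\bvp(x)=0$, we have
\[
   0=q(x(t))=t^2q([y,x])+O(t^3).
\]
The element $\bvp([y,x])\in\h$ is fixed by $T_H$, so it lies in $\te_H=\Lie T_H$. For $s\in\te_H$,
\[
   (s\,|\,\bvp([y,x]))=(s\,|\,[y,x])=([s,y]\,|\,x)=-\mu(s).
\]
Thus $\bvp([y,x])$ corresponds to $-\mu$ under the identification $\te_H\simeq\te_H^*$, and $q([y,x])=(\mu|\mu)$. The Killing form is positive definite on the rational span of the cocharacters of $T_H$. Hence $(\mu|\mu)>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be semisimple, $H\subset G$ connected reductive, and $\co$ any adjoint orbit with nonzero projection to each simple ideal. Then each of $(\eus P_1)$, $(\eus P_2)$, $(\eus P_3)$, $(\eus P_4)$ is equivalent to
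\[
   (\eus P_5)\qquad q \text{ is constant on }\co\ \text{ and }\ \g^H=0 .
\]
\end{thm}
\begin{proof}
$(\eus P_1)\Rightarrow(\eus P_3)$. Let $I\subset\bbk[\g]$ be the ideal of $\bco$. The linear functions $(z|\cdot)$, $z\in\h$, have no common zero on $\cK(\co)$ other than $0$. Hence the graded algebra $\bbk[\g]/\gr I$ is a finite $\bbk[\h]$-module. Lifting homogeneous generators, we see that $\bbk[\g]/I$ is finite over $\bbk[\h]$ as well.

$(\eus P_3)\Rightarrow(\eus P_2)$. At a general $x\in\co$, the differential of $\bvp|_\co$ is injective, i.e., $[\g,x]\cap\me=0$. Taking orthogonal complements gives $\g^x+\h=\g$. So $H{\cdot}x$ is open in $\co$.

$(\eus P_2)\Rightarrow(\eus P_5)$. All $H$-invariant polynomials are constant on $\co$. This applies to $q$ and to $(z|\cdot)$ for $z\in\g^H$. By Lemma~\ref{lm:cone}{\sf (i)}, such a $z$ is zero.

$(\eus P_5)\Rightarrow(\eus P_1)$. If $\cK(\co)\cap\me\ne\{0\}$, then its projectivisation is a non-empty projective $H$-variety. By Borel's fixed point theorem, $\cK(\co)\cap\me$ contains a $B_H$-eigenvector $x\ne0$. Its weight is zero by Lemma~\ref{lm:key}. A highest weight vector of weight zero is $H$-invariant, which contradicts $\g^H=0$.

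Finally, $(\eus P_4)$ clearly implies $(\eus P_2)$. Conversely, $(\eus P_2)$ shows that $\bvp(\bco)$ lies in the closure of one adjoint $H$-orbit, hence consists of finitely many $H$-orbits. By $(\eus P_3)$, only finitely many $H$-orbits of $\bco$ lie over each of them.
\end{proof}

\begin{rmk}\label{rmk:main}
(1) Reductivity is essential. For simple $\g$, the group $B$ has a dense orbit in the spherical variety $\omin$, while $(\Lie B)^\perp$ meets $\omin$.

(2) Let $\co$ be nilpotent with dense $H$-orbit $\Omega$. Then $\Omega$ covers a nilpotent $H$-orbit, and $\bbk[\Omega]$ is a finite $\bbk[\h]$-module \cite{bk94}. So is its submodule $\bbk[\bco]$. This gives another proof of $(\eus P_2)\Rightarrow(\eus P_1)$ for nilpotent orbits.
\end{rmk}

\subsection{Removing the condition on the centraliser}

\begin{thm}\label{thm:Q}
Let $\g$ be simple, $H\ne\{1\}$, and $\co\neq\{0\}$ any orbit. Then $(\eus Q)$ holds if and only if either $(H,\co)$ is good, or
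\[
 \g=\spl(V),\quad \co=\omin,\quad \h=\spl(V_1)\oplus\dots\oplus\spl(V_k)
\]
for an orthogonal decomposition $V=V_0\oplus V_1\oplus\dots\oplus V_k$ with $V_0\ne0$.
\end{thm}
\begin{proof}
Identify $\spl(V)$ with $S^2V$, so that $\omin=\{v^2\mid v\neq0\}$. In the exceptional case, $\bvp(v^2)=\sum_{i\ge1}v_i^2$ is nilpotent, where $v=\sum_{i\ge 0} v_i$. Hence $(\eus Q)$ holds.

Conversely, suppose that $(\eus Q)$ holds and the pair is not good. By Theorem~\ref{thm:main}, the reductive algebra $\g^H$ is nonzero. Let $\gamma$ be any non-trivial one-parameter subgroup centralising $H$, and choose $T$ containing $T_H$ and the image of $\gamma$. Let $R$ be the set of long roots $\alpha$ with $\langle\alpha,\gamma\rangle\ne0$. It is non-empty, since the long roots span $(\Lie T)^*$. For $\alpha\in R$, the root space $\g_\alpha$ is orthogonal to $\g^\gamma\supset\h$, and it lies in $\cK(\co)$ by Lemma~\ref{lm:cone}{\sf (ii)}. Lemma~\ref{lm:key} yields
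\begin{equation}\label{eq:R}
   \alpha|_{\te_H}=0\quad\text{for all }\alpha\in R .
\end{equation}
The span of $R$ is stable under the reflection in any long root $\beta$. This is clear if $\beta\in R$, and otherwise the reflection permutes $R$. If the long roots form an irreducible root system, it follows that $R$ spans $(\Lie T)^*$. Then $\te_H=0$, contrary to the assumption. Hence the system of long roots is reducible, and we may take $G=Sp(V)$ with $\dim V\ge4$.

Write $V=V_0\oplus V'$, where $V_0=V^H$ and $V'=V_0^\perp\ne0$. The long roots are twice the weights of $V$. By \eqref{eq:R}, each eigenspace of $\gamma$ of nonzero weight is an $H$-module whose only weight is zero, so it lies in $V_0$. Thus $\gamma$ acts trivially on $V'$. As $\gamma$ was arbitrary, $\spl(V')^H=0$, and therefore $V_0\ne0$.

The form $q$ vanishes on the minimal orbit of $\spl(V')$, which lies in $\cK(\co)$. By Theorem~\ref{thm:main} for $Sp(V')$, the group $H$ has a dense orbit there, hence in $V'$. By \cite[Theorem 1.2]{p03}, a reductive subgroup of $Sp(V')$ without non-constant invariants on $V'$ is the product of the symplectic groups of the irreducible summands. So $\h$ has the required form.

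It remains to identify $\co$. Take $0\ne v\in V_0$ and a vector $w\in V'$ of nonzero $T_H$-weight. Then $vw\in\me$ has nonzero weight and Jordan type $(2^2,1,\dots,1)$. By Lemma~\ref{lm:key}, $\cK(\co)$ contains no element of this type. But such elements lie in the closure of every nonzero non-minimal nilpotent orbit. They also lie in the nilradical of every proper parabolic subalgebra, as vectors of the highest short root. By Lemma~\ref{lm:cone}{\sf (iii)}, $\co$ is nilpotent, and hence $\co=\omin$.
\end{proof}

The following dichotomy is proved in \cite{p23} for symmetric pairs and $\omin$.

\begin{cl}
Let $\g$ be simple, $H\neq\{1\}$, and $\co\ne\{0\}$ nilpotent. Outside the exceptional family of Theorem~\ref{thm:Q}, either $\bvp|_{\bco}$ is finite, or $\ov{\bvp(\co)}$ contains a line of semisimple elements.
\end{cl}
\begin{proof}
If the pair is not good, then $q(x)\ne0$ for some $x\in\co$. The closed $H$-stable cone $\ov{\bvp(\co)}$ contains the semisimple part of $\bvp(x)$, which is nonzero.
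\end{proof}

\section{Classification for arbitrary orbits}\label{sect:class}

\noindent
Write $\g=\bigoplus\g_i$ as a sum of simple ideals and $\co=\prod\co_i$.

\begin{prop}\label{prop:split}
If $(\eus Q)$ holds, then $\h=\bigoplus(\h\cap\g_i)$. Consequently, $(H,\co)$ is good if and only if $\h$ is a sum of subalgebras $\h_i\subset\g_i$ that are good for the orbits $\co_i$.
\end{prop}
\begin{proof}
Let $i\ne j$, $x_i,x_i'\in\co_i$ and $x_j,x_j'\in\co_j$. Fix the other components and take the alternating sum of the four values of $q$. This gives $(\bvp(x_i-x'_i)\,|\,x_j-x'_j)=0$. By Lemma~\ref{lm:cone}{\sf (i)}, $\bvp(\g_i)$ is orthogonal to $\g_j$ for all $j\neq i$. Hence $\bvp(\g_i)\subset\g_i$. The last assertion now follows from $(\eus P_2)$.
\end{proof}

Together with Theorem~\ref{thm:known}, the next result therefore lists all good pairs.

\begin{thm}\label{thm:class}
Let $\g$ be simple, $\h\ne\g$, and $x\in\g$ non-nilpotent. Then $(H,G{\cdot}x)$ is good if and only if $x$ is semisimple and, up to automorphisms, $(\g,\h,\g^x)$ is one of
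\[
 (\mathfrak{sl}_{2n},\ \spl_{2n},\ \mathfrak{gl}_{2n-1})\ \ (n\ge2),\qquad
 (\so_{2n},\ \so_{2n-1},\ \mathfrak{gl}_n)\ \ (n\ge4),\qquad
 (\so_7,\ \GR G2,\ \so_2\oplus\so_5).
\]
In particular, an orbit that is neither nilpotent nor semisimple is never good.
\end{thm}
\begin{proof}
Suppose that $\co=G{\cdot}x$ is good. Let $s\ne0$ be the semisimple part of $x$, and put $L=G^s$ and $\cK=\cK(\co)$. Every nonzero orbit in $\cK$ is good by $(\eus P_1)$. Moreover, $\dim\cK=\dim\co\ge\dim G/L$, with equality only if $x=s$.

Assume that $\cK=\bomin$. By Lemma~\ref{lm:cone}{\sf (iii)}, $\omin$ is the Richardson orbit attached to $L$, so $\dim\omin=\dim G/L$ and $x=s$. Since $\omin$ is rigid outside type $\mathsf A$, we have $\g=\mathfrak{sl}_m$, and the dimension forces $\g^x=\mathfrak{gl}_{m-1}$. Table~\ref{table} gives the first triple. Conversely, for this triple $\dim\cK=\dim\omin$, so $\cK=\bomin$ and $(\eus P_1)$ holds.

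Otherwise, $(\g,\h)$ is as in case {\sf (i)} or {\sf (ii)} of Theorem~\ref{thm:known}. In case {\sf (i)}, $\h$ is the stabiliser of a unit vector $v_0\in\bbk^N$, and $(x|x)-q(x)$ is a fixed nonzero multiple of $(x^2v_0,v_0)$. The group $SO_N$ is transitive on unit vectors. Hence $(\eus Q)$ means exactly that the symmetric operator $x^2$ is scalar. This scalar is nonzero, so $N=2n$ and $x$ is semisimple with centraliser $\mathfrak{gl}_n$. Conversely, such an $x$ satisfies $(\eus P_5)$.

In case {\sf (ii)}, $\cK=\ov{\co(3,1^4)}$ has dimension $10$. The maximal Levi subgroups of $SO_7$ have codimensions $10$, $12$ and $14$. Thus $L=SO_2\times SO_5$ and $x=s$. Conversely, such an $x$ is an operator of rank $2$. Then $\cK$ consists of nilpotent operators of rank at most $2$, and all of these lie in $\ov{\co(3,1^4)}$.
\end{proof}

\section{Commutative planes and heights}\label{sect:planes}

\noindent
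In this section $\g$ is simple, $\h\ne\g$, and $(H,\co)$ is good with $\co$ nilpotent. For $x\in\co$, put $a=\bvp(x)$, $b=\bpsi(x)$ and $\cP=\langle a,b\rangle$. The next lemma extends \cite[Prop.~3.1(5)]{p24} beyond the dense $H$-orbit.

\begin{lm}\label{lm:weight}
The element $a$ is nonzero and nilpotent, and $[a,x]=0$. If $\{a,h,f\}$ is an $\tri$-triple in $\h$, then $[h,x]=2x$.
\end{lm}
\begin{proof}
The first assertions follow from $(\eus P_1)$, from the constancy of $H$-invariants on $\bco$, and from \eqref{eq:comm}. Let $\gamma$ be the one-parameter subgroup of $H$ defined by $h$. The curve $t\mapsto t^{-2}\gamma(t){\cdot}x$ lies in the finite set $\bco\cap\bvp^{-1}(a)$, so it is constant.
\end{proof}

\subsection{The minimal orbit}\label{subs:min}

\begin{thm}\label{thm:plane}
Let $(H,\omin)$ be good and $x\in\omin\setminus\h$. Put $d=\iota(a)$ and
\[
    y=d\,a-x=(d-1)a-b .
\]
Then $d\ge2$, the element $y$ is nilpotent with $\iota(y)=d-1$, and all elements of $\cP$ outside the two lines $\langle x\rangle$ and $\langle y\rangle$ belong to $G{\cdot}a$. In particular, $b\in G{\cdot}a$.
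\end{thm}
\begin{proof}
As $a$ and $b$ are nonzero, $x$ and $y$ form a basis of $\cP$. Take $\{a,h,f\}$ as in Lemma~\ref{lm:weight}. Since $f\in\h$, we have $(x|f)=(a|f)=d$. Set
\[
   h_1=\tfrac1d[x,f],\qquad h_2=\tfrac1d[y,f]=h-h_1 .
\]
By \eqref{eq:extremal}, $[h_1,x]=2x$. Since $[x,a]=0$, we also have
\[
   [h_1,a]=\tfrac1d[x,[f,a]]=\tfrac1d[h,x]=\tfrac2d\,x .
\]
Hence $[h_1,y]=0$. As $h$ acts on $\cP$ by the scalar $2$, we get $[h_2,x]=0$ and $[h_2,y]=2y$. By Morozov's lemma, $h_1$ and $h_2$ are characteristics of $x$ and $y$. They commute, because $h_1\in\g(0)$. The corresponding one-parameter subgroups $\gamma_1,\gamma_2$ satisfy
\[
   \gamma_1(s)\gamma_2(t){\cdot}(x+y)=s^2x+t^2y .
\]
Therefore all elements $c_1x+c_2y$ with $c_1c_2\ne0$ are $G$-conjugate to $a=(x+y)/d$.

Next, $(h|h_1)=\frac1d([h,x]|f)=2$, and likewise $(h_1|h_1)=2$. Hence
\[
   \iota(y)=\tfrac12(h-h_1|h-h_1)=d-2+1=d-1 .
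\]
This number is positive, so $d\ge2$. Then both coordinates of $b=((d-1)x-y)/d$ are nonzero, and $b\in G{\cdot}a$.
\end{proof}

Since $\omin\setminus\h$ is dense in $\omin$, it follows that $\ov{G{\cdot}\bvp(\omin)}=\ov{G{\cdot}\bpsi(\omin)}$. This is \cite[Theorem 6.1]{p24}, for which a conceptual proof was requested there.

Let now $x$ lie in the dense $H$-orbit, so that $G{\cdot}a=\tilde\co$. By the theorem, the nonzero orbits meeting $\cP$ are precisely $\omin$, $G{\cdot}y$ and $\tilde\co$. We identify $G{\cdot}y$ in each item of Table~\ref{table}.

\textbullet\ In items 1--5, $\h=\g^\sigma$ for an involution $\sigma$. Then $\sigma(x)=a-b$ lies in $\omin\cap\cP$ and not in $\langle x\rangle$. Hence it is proportional to $y$, and $d=2$.

\textbullet\ In the other items, $d$ is the index of $\tilde\co$. For a partition $(\lambda_i)$, the index is $\sum\binom{\lambda_i+1}{3}$ in the symplectic case and half of this in the orthogonal case. The exceptional cases are tabulated in \cite{Dy52}. Except in item 7, the closure of $\tilde\co$ contains only one orbit of index $d-1$.

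\textbullet\ In item 7, the candidates are $(3,1^6)$ and $(2^4,1)$. The $h$-eigenspaces $V(2)$, $V(1)$, $V(0)$ in $V=\bbk^9$ have dimensions $1,2,3$, and
\[
   \g(2)=\bigl(V(2)\wedge V(0)\bigr)\oplus\textstyle\bigwedge^2V(1).
\]
An element of $\g(2)$ has rank $4$ if and only if both its components are nonzero. This is the case for $a$, whereas $x$ lies in one summand. Let $v_0\in V(0)$ be the unit vector fixed by $\so_8\supset\h$. As $x$ lies in the dense $H$-orbit, $xv_0\ne0$. The second summand kills $v_0$, so $x$ lies in the first. Thus $y$ has the same second component as $3a$, and $yv_0=-xv_0\ne0$. Hence $y$ has rank $4$ and type $(2^4,1)$.

\subsection{The non-minimal orbits}

\begin{prop}
Let $x$ lie in the dense $H$-orbit of a non-minimal good orbit $\co$. Then $\cP\setminus\tilde\co$ is a union of three lines. In the two cases of Theorem~\ref{thm:known}, they are spanned by

{\sf (i)} $x\in\co$, \ $a-b\in\sigma(\co)$, \ $b\in\co(3,1^{N-3})$, \ where $\so_{N-1}=(\so_N)^\sigma$;

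{\sf (ii)} $x\in\co$, \ $2a-b\in\co(3,2^2)$, \ $b\in\co(3,2^2)$.
\end{prop}
\begin{proof}
Put $z=sa+tb$.

{\sf (i)} The commuting operators $a\pm b$ have square zero. Hence $ab=0$ and $a^2=-b^2$, so that $z^2=(s^2-t^2)a^2$ and $z^3=0$. Write $\bbk^N=V'\oplus\bbk v_0$, where $v_0$ is the unit vector fixed by $\h$. For some nonzero $v\in V'$ we have $bv_0=-v$ and $bw=(v,w)v_0$ for $w\in V'$. Since $b$ is nilpotent, $v$ is isotropic. So $b$ has type $(3,1^{N-3})$, and $v$ spans the image of $b^2=-a^2$. Write $v=au$ with $u\in V'$.

Let $s\ne0$. For $w\in V'$ and $c\in\bbk$,
\[
   z(w+cv_0)=a(sw-tcu)+t(v,w)v_0 .
\]
If the first term vanishes, then so does the second, because $v=au$ is orthogonal to $u$ and to $\ker a$. Thus $\dim\ker z=\dim\ker(a|_{V'})+1=\dim\ker a$. If also $s^2\ne t^2$, then all powers of $z$ have the same ranks as those of $a$, and $z\in\tilde\co$.

{\sf (ii)} Let $R_j$ be the space of binary forms of degree $j$ in $X,Y$. Since $a$ is subregular in $\GR G2$, the derived algebra of $\h(0)$ is $\tri$, and the $h$-eigenspaces $V(2)$ and $V(0)$ in $\bbk^7$ are $R_1$ and $R_2$. Here $\g(2)=R_1\otimes R_2$ and $\h(2)=R_3$. The map $\bvp$ is multiplication, and $R_3$ is embedded by $F\mapsto\frac13(X\otimes F_X+Y\otimes F_Y)$. As an operator on $\bbk^7$, the element $X\otimes w_1+Y\otimes w_2$ has rank $2\dim\langle w_1,w_2\rangle$. The rank of its square is that of the Gram matrix of $w_1,w_2$ for the discriminant form.

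Since $x$ has rank $2$, it is a decomposable tensor. The cubic $a$ has distinct roots, because its $H(0)$-orbit is dense in $\h(2)$. After a change of variables, $x=X\otimes(X^2+Y^2)$, and then
\[
  3z=X\otimes\bigl(3sX^2+(s+2t)Y^2\bigr)+2(s-t)\,Y\otimes XY .
\]
The two quadratic forms here are orthogonal. Their discriminants are nonzero multiples of $s(s+2t)$ and $(s-t)^2$. If neither vanishes, $z$ has type $(3^2,1)$. If $z\neq0$ and $s(s+2t)=0$, then $z$ has rank $4$ and $z^2$ has rank $1$, so the type is $(3,2^2)$. The line $s=t$ is $\langle x\rangle$.
\end{proof}

\subsection{Heights}
It is observed in \cite[\S\,6.2]{p24} that $\bvp(x)$ has the same height in $\h$ and in $\g$, for $x$ in the dense $H$-orbit. In fact, all nilpotent elements of $\h$ have this property.

\begin{prop}
Every one-parameter subgroup $\gamma$ of $H$ has the same largest weight on $\h$ and on $\g$. In particular, every nilpotent $e\in\h$ has the same height in $\h$ and in $\g$.
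\end{prop}
\begin{proof}
Choose $T\subset B$ so that $\gamma$ is a dominant cocharacter of $T$. The largest weight of $\gamma$ on $\g$ is that of the root vector $e_\theta\in\omin\subset\bco$. By $(\eus P_1)$, $\bvp(e_\theta)$ is a nonzero vector of the same weight in $\h$.
\end{proof}

The other observation of \cite[\S\,6.2]{p24} is that $\hot(\co)=2$. Since $q$ vanishes on $\co$ and $0\neq\h\ne\g$, this is a special case of the following fact, in which no subgroup appears.

\begin{prop}
If a quadratic form not proportional to the Killing form vanishes on a nonzero nilpotent orbit $\co$ of a simple Lie algebra, then $\hot(\co)=2$.
\end{prop}
\begin{proof}
Consider the $G$-module of self-adjoint operators $A$ on $\g$ such that $(Ax|x)=0$ on $\co$. It contains a non-scalar operator, hence a highest weight vector $A$ of some weight $\lambda\ne0$. Differentiating along $\co$, we get $[Ax,x]=0$ on $\bco$.

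Take an $\tri$-triple $\{e,h,f\}$ with $e\in\co$ and $h$ dominant. Assume that $m=\hot(e)=\theta(h)\ge3$. The space $E=\bigoplus_{i\le-2}\g(i)$ lies in $\bco$, so polarisation gives
\begin{equation}\label{eq:polar}
   [Au,v]=[u,Av]\qquad(u,v\in E).
\end{equation}
The operator $A$ commutes with the nilradical of $\Lie B$, and $e_{-\theta}$ generates $\g$ under this nilradical. Hence $w=Ae_{-\theta}\ne0$, and $\lambda-\theta$ is a root or zero.

Suppose first that $\lambda-\theta$ is not a negative root. Then $A$ raises degrees by $\ell=\lambda(h)\ge m$. For $f'\in G(0){\cdot}f$, the element $Af'$ has positive degree and commutes with $f'$, so it is zero. Thus $A\g(-2)=0$, and \eqref{eq:polar} shows that $A(E)$ commutes with $\g(-2)$. In particular, $A\g(-i)=0$ for $2\le i<\ell$. Since $w\ne0$, we must have $\ell=m$ and $w\in\g(0)$. For $\xi\in\g(1)$,
\[
   [\xi,w]=A[\xi,e_{-\theta}]\in A\g(1-m)=0 .
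\]
So $w$ commutes with $\g(1)$ and $\g(-2)$, and by duality with $\g(-1)$ and $\g(2)$. These four spaces generate $\g$, because the simple roots have degrees at most $2$ and $\g$ is simple. Hence $w=0$, a contradiction.

If $\lambda-\theta$ is a negative root, then $\lambda$ is a nonzero dominant weight below $\theta$, so it is the highest short root. The corresponding module occurs in $S^2\g$ only for $\g=\spl(V)$ \cite[Table 5]{OV}. There it occurs once, and it is spanned by the entries of the traceless part of $x^2$. Thus $x^2=0$ on $\co$. Then $(\ad x)^3=0$, which again contradicts $m\ge3$.
\end{proof}

\section{Restrictions of simple modules and an open problem}\label{sect:modules}

\noindent
Here $\bbk=\mathbb C$ and $\g$ is simple. Let $M$ be a simple infinite-dimensional $\g$-module with annihilator $I\subset\cU(\g)$. The zero set of $\gr I$ in $\g^*\simeq\g$ is the closure of a nonzero nilpotent orbit $\co_M$ \cite{jo85}.

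A finitely generated module is called {\it holonomic\/} if its associated variety lies in the nilpotent cone and meets each orbit in an isotropic subvariety. Simple highest weight modules and simple Harish-Chandra modules are holonomic. We need the following result, see \cite{lo17}: {\it a holonomic module with a central character over a semisimple Lie algebra has finite length.}

\begin{thm}\label{thm:modules}
{\sf (i)} If $M$ has finite length as an $\h$-module, then $(H,\co_M)$ is good.

{\sf (ii)} If $(H,\co_M)$ is good, then $M$ is finitely generated over $\cU(\h)$. If, in addition, $M$ is holonomic, then it has finite length over $\h$.
\end{thm}
\begin{proof}
{\sf (i)} By Quillen's lemma \cite{qu69}, a simple $\h$-module has only scalar endomorphisms. Hence $\operatorname{End}_\h M$ is finite-dimensional. So for each $u\in\cU(\g)^H$ there is a nonzero polynomial $p$ with $p(u)\in I$. If $u$ has positive degree, then a power of its symbol lies in $\gr I$, and the symbol vanishes on $\co_M$.

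Apply this to the elements of $\g^H$. By Lemma~\ref{lm:cone}{\sf (i)}, we get $\g^H=0$. Apply it next to the Casimir element of $\h$ for the form $(\,|\,)$, whose symbol is $q$. We obtain $(\eus P_5)$, and the pair is good by Theorem~\ref{thm:main}.

{\sf (ii)} By $(\eus P_1)$, the algebra $S(\g)/\gr I$ is finite over $S(\h)$. Hence a good filtration of $M$ over $\cU(\g)$ is also good over $\cU(\h)$. Thus $M$ is finitely generated over $\cU(\h)$, with associated variety $\bvp(Z)$, where $Z\subset\ov{\co_M}$ is its associated variety over $\g$.

Since $H$ is reductive, $\gr\bigl((\cU(\g)/I)^H\bigr)=(S(\g)/\gr I)^H$. This algebra is finitely generated, and its homogeneous elements of positive degree are nilpotent by $(\eus P_2)$. So it is finite-dimensional, and the centre of $\cU(\h)$ acts on $M$ through a finite-dimensional quotient. Therefore $M$ has a finite filtration by $\h$-submodules whose successive quotients have central characters. Note that $\h$ is semisimple, as $\g^H=0$.

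Let $M$ be holonomic. By $(\eus P_4)$, $\ov{\co_M}$ is a finite union of $H$-orbits $\Sigma$. For $x\in\Sigma$ and $\xi,\eta\in\h$, we have $(x|[\xi,\eta])=(\bvp(x)|[\xi,\eta])$. So the symplectic form of $G{\cdot}x$ restricts on $\Sigma$ to the pull-back of the symplectic form of the nilpotent $H$-orbit $\bvp(\Sigma)$. A subvariety of an isotropic variety is isotropic \cite[Prop.~1.3.30]{CG}. Hence $Z\cap\Sigma$ is isotropic, and so is its image under the covering $\Sigma\to\bvp(\Sigma)$. Thus the quotients of the filtration are holonomic $\h$-modules, and each of them has finite length.
\end{proof}

\begin{cl}
Let $\h\ne\g$. There is a simple infinite-dimensional $\g$-module of finite length over $\h$ if and only if $(\g,\h)$ occurs in Table~\ref{table}. In particular, this never happens for $\g$ of type $\GR A{2n}$, $\GR E7$ or $\GR E8$.
\end{cl}
\begin{proof}
If $(H,\co_M)$ is good, then so is $(H,\omin)$, and Theorem~\ref{thm:known} applies. Conversely, $\bomin$ is the zero set of $\gr I$ for some primitive ideal $I$ \cite{jo76}. By Duflo's theorem \cite{du77}, $I$ is the annihilator of a simple highest weight module. Now use Theorem~\ref{thm:modules}{\sf (ii)}.
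\end{proof}

We do not know whether the finite length assertion in Theorem~\ref{thm:modules}{\sf (ii)} remains true for non-holonomic simple modules.

\begin{thebibliography}{99}

\bibitem{bokr} {\sc W.~Borho} and {\sc H.~Kraft}. \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, {\it Comment. Math. Helv.} {\bf 54} (1979), 61--104.

\bibitem{bk92} {\sc R.~Brylinski} and {\sc B.~Kostant}. Nilpotent orbits, normality, and Hamiltonian group actions, {\it Bull. Amer. Math. Soc.} {\bf 26} (1992), 269--275.

\bibitem{bk94} {\sc R.~Brylinski} and {\sc B.~Kostant}. Nilpotent orbits, normality, and Hamiltonian group actions, {\it J. Amer. Math. Soc.} {\bf 7} (1994), 269--298.

\bibitem{CG} {\sc N.~Chriss} and {\sc V.~Ginzburg}. {\it Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem{CM} {\sc D.~Collingwood} and {\sc W.~McGovern}. {\it Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

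\bibitem{du77} {\sc M.~Duflo}. Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple, {\it Ann. of Math.} {\bf 105} (1977), 107--120.

\bibitem{Dy52} {\sc E.B.~Dynkin}. Semisimple subalgebras of semisimple Lie algebras, {\it Amer. Math. Soc. Transl.} (2) {\bf 6} (1957), 111--244.

\bibitem{fjls} {\sc B.~Fu, D.~Juteau, P.~Levy} and {\sc E.~Sommers}. Local geometry of special pieces of nilpotent orbits, arXiv:2308.07398.

\bibitem{jo76} {\sc A.~Joseph}. The minimal orbit in a simple Lie algebra and its associated maximal ideal, {\it Ann. Sci. \'Ec. Norm. Sup.} {\bf 9} (1976), 1--29.

\bibitem{jo85} {\sc A.~Joseph}. On the associated variety of a primitive ideal, {\it J. Algebra} {\bf 93} (1985), 509--523.

\bibitem{ki24} {\sc M.~Kitagawa}. Cartan subalgebras for restrictions of $\g$-modules, arXiv:2405.10382.

\bibitem{kn07} {\sc F.~Knop}. Invariant functions on symplectic representations, {\it J. Algebra} {\bf 313} (2007), 223--251.

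\bibitem{ko98} {\sc T.~Kobayashi}. Discrete decomposability of the restriction of $A_{\mathfrak q}(\lambda)$ with respect to reductive subgroups III, {\it Invent. Math.} {\bf 131} (1998), 229--256.

\bibitem{lo17} {\sc I.~Losev}. Bernstein inequality and holonomic modules (with an appendix by P.~Etingof and I.~Losev), {\it Adv. Math.} {\bf 308} (2017), 941--963.

\bibitem{on62} {\sc A.L.~Onishchik}. Inclusion relations between transitive compact transformation groups, {\it Tr. Mosk. Mat. O-va} {\bf 11} (1962), 199--242.

\bibitem{on69} {\sc A.L.~Onishchik}. Decompositions of reductive Lie groups, {\it Math. USSR--Sb.} {\bf 9} (1969), 515--554.

\bibitem{OV} {\sc A.L.~Onishchik} and {\sc E.B.~Vinberg}. {\it Lie groups and algebraic groups}, Springer, 1990.

\bibitem{p03} {\sc D.~Panyushev}. Some amazing properties of spherical nilpotent orbits, {\it Math. Z.} {\bf 245} (2003), 557--580.

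\bibitem{p23} {\sc D.~Panyushev}. Projections of the minimal nilpotent orbit in a simple Lie algebra and secant varieties, {\it Math. Proc. Camb. Phil. Soc.} {\bf 175} (2023), 595--624.

\bibitem{p24} {\sc D.~Panyushev}. Projections of nilpotent orbits in a simple Lie algebra and shared orbits, arXiv:2410.09876.

\bibitem{qu69} {\sc D.~Quillen}. On the endomorphism ring of a simple module over an enveloping algebra, {\it Proc. Amer. Math. Soc.} {\bf 21} (1969), 171--172.

\end{thebibliography}
\end{document}
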